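\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\aut}{\mathrm{aut}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf Counting non-orientable maps with Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hypermap is a cellular decomposition of a closed surface whose cells come in several colours. To each list of degree sequences, Goulden and Jackson attached a polynomial in a parameter $b$, which counts orientable hypermaps at $b=0$ and all hypermaps at $b=1$. We show that, for all degree sequences and in every genus, this polynomial is the limit as $q\to1$ of a count of Higgs bundles on the projective line over $\FF_q$. The degree sequences prescribe how the characteristic polynomials of the residues factor, and $b$ determines the weight given to the degree of the bundle. The unweighted count gives the top coefficient in $b$. In particular it recovers the number of hypermaps on the projective plane, and the difference between their numbers on the Klein bottle and on the torus. We evaluate this count for two infinite families, one of which consists of all unicellular degree sequences. The positivity conjecture of Goulden and Jackson is not proved here.
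\end{abstract}

\section{Introduction}

A \emph{map} is a connected graph drawn on a closed surface so as to cut it into discs, the \emph{faces}. A bipartite map with $n$ edges determines three partitions of $n$: the degrees of the black vertices, the degrees of the white vertices, and the half-degrees of the faces. \emph{Hypermaps}, defined in Section~\ref{sec:prelim}, allow any number $m\ge3$ of partitions. We call the list of these partitions the \emph{type} of the hypermap.

This paper is about the enumeration of hypermaps of a given type on surfaces that may be non-orientable. Explicit answers are mostly confined to maps with one face. On orientable surfaces they go back to Walsh and Lehman~\cite{WL} and to Harer and Zagier~\cite{HZ}. On non-orientable surfaces, Bernardi and Chapuy~\cite{BC} counted bijectively the one-face maps with vertex degrees $1$ and $3$. For general types the main tool is a series of Jack polynomials introduced by Goulden and Jackson~\cite{GJ}. It assigns to each type $\bl$ a function $h_\bl$ of the Jack parameter $\al=1+b$, which counts orientable hypermaps when $b=0$ and all hypermaps when $b=1$. Their \emph{$b$-conjecture} asserts that $h_\bl$ is a polynomial in $b$ with non-negative integer coefficients. Goulden, Harer and Jackson~\cite{GHJ} also asked for a geometric meaning of the parameter.

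Polynomiality was proved by Do\l\k{e}ga and F\'eray~\cite{DF}, and integrality by Mozgovoy~\cite{Moz}, who works with equivariant integrals on Hilbert schemes. Chapuy and Do\l\k{e}ga~\cite{CD} gave a combinatorial model for all $b$ when two partitions are prescribed and only the lengths of the others are recorded. See~\cite{BD,Thi} for further results. For general types, to our knowledge, even the top coefficient of $h_\bl$ has not been related to a counting problem.

We give such a counting problem for every type and every value of the parameter. The objects are \emph{Higgs bundles} on the projective line over $\FF_q$. These are vector bundles $E$ of rank $n$ equipped with an endomorphism-valued $1$-form having $m$ simple poles. The $i$-th partition prescribes the degrees of the irreducible factors of the characteristic polynomial of the $i$-th residue. When each bundle receives the weight $t^{-\deg E}$, the count is given by a polynomial $P_\bl(q,t)$. If the parts of $\bl$ have no common divisor and $G$ is the Euler genus, our main result (Theorem~\ref{thm:main}) says that
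\[
\lim_{q\to1}\frac{P_\bl(q,q^{-1/\al})}{(q-1)^G}=\frac{\aut(\bl)}{n}\,\frac{h_\bl(\al)}{\al^{G}}\qquad\text{for all }\al>0,
\]
where $\aut(\bl)$ is the number of ways of permuting equal parts. Thus the weight $q^{\deg E}$ leads to orientable hypermaps, and the weight $q^{\deg E/2}$ to hypermaps on all surfaces. The weight $1$ leads to the top coefficient (Corollary~\ref{cor:top}). Propositions~\ref{prop:uni} and~\ref{prop:generic} evaluate the unweighted count in two families.

The proofs are short, and they rely on substantial earlier work. The polynomials $P_\bl$ are power-sum coefficients of the series of Hausel, Letellier and Rodriguez-Villegas~\cite{HLV}. Specializations of these coefficients were studied by Letellier~\cite{Let2} and Ballandras~\cite{Bal} as traces of Weyl group elements on cohomology. Our counting argument adapts those of~\cite{HLV,MS,Mel} to residues that do not split over the base field, and it uses two theorems of Mellit. A Macdonald version of the Goulden--Jackson series, with its degeneration to the Jack case, was introduced by Ben Dali and D'Adderio~\cite{BDD}. What we add is the identification of the two counting problems and its consequences. This falls short of the $b$-conjecture: our counts are non-negative at prime powers, which does not determine their sign near $q=1$.

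\section{Topological and arithmetic considerations}\label{sec:prelim}

This section defines the two families of objects and states the known results that we use. Notation for symmetric functions follows~\cite{Mac}. In particular $\langle\,,\rangle$ is the Hall pairing, so that $\langle p_\la,p_\la\rangle=z_\la$. We write $[r]_q=1+q+\dots+q^{r-1}$, $[r]_q!=[1]_q\cdots[r]_q$ and $(q;q)_r=(1-q)^r[r]_q!$.

\subsection{Hypermaps and the Goulden--Jackson polynomials}

{\bf Types.} Fix $m\ge3$. A \emph{type} of size $n$ is a list $\bl=(\la^1,\dots,\la^m)$ of partitions of $n$. We index all of its parts by a set $J=J_1\sqcup\dots\sqcup J_m$, so that the parts of $\la^i$ are the integers $n_j$ for $j\in J_i$. We set
\[
\ell=|J|,\qquad G=2+(m-2)n-\ell,\qquad \aut(\bl)=\frac{\prod_i z_{\la^i}}{\prod_{j}n_j}.
\]
We write $d\mid\bl$ if $d$ divides every part, and then $\bl/d$ is the type with parts $n_j/d$. The type is \emph{primitive} if this happens only for $d=1$. Given $m$ alphabets, we set $p_\bl=\prod_i p_{\la^i}[X_i]$.

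\medskip\noindent{\bf Hypermaps.} A \emph{hypermap} of size $n$ is a list $(\rho_1,\dots,\rho_m)$ of fixed-point-free involutions of a set of $2n$ \emph{flags}, generating a transitive group. Its surface is obtained by taking an $m$-gon for each flag and gluing the $i$-th sides according to $\rho_i$. The orbits of $\langle\rho_i,\rho_{i+1}\rangle$, with indices modulo $m$, have even sizes, and the halves of these sizes form the partition $\la^i$. The surface has Euler characteristic $2-G$. A \emph{rooted} hypermap has a distinguished flag and is taken up to isomorphism. For $m=3$ one recovers bipartite maps.

Let $J^{(\al)}_\La$ be the Jack polynomial. Let $j_\La=\prod(\al a+l+1)(\al a+\al+l)$, where the product is over the cells of $\La$, and $a,l$ are the arm and leg of the cell. The functions $h_\bl$ are defined by
\begin{equation}\label{eq:Z}
Z=\sum_\La\frac{1}{j_\La}\prod_{i=1}^mJ^{(\al)}_\La[X_i],\qquad \al\log Z=\sum_{\bl}\frac{h_\bl(\al)}{n}\,p_\bl .
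\end{equation}
The value $h_\bl(1)$ is the number of rooted orientable hypermaps of type $\bl$, and $h_\bl(2)$ is the number of all rooted hypermaps of that type. See~\cite{GJ} for $m=3$ and~\cite{BD} in general.

\subsection{Higgs bundles}

Let $k=\FF_q$. Throughout the paper, \emph{the characteristic of $k$ is assumed to be large enough in terms of $m$ and $n$}. Fix distinct points $x_1,\dots,x_m\in\PP^1(k)$, let $D=x_1+\dots+x_m$, and let $K$ be the canonical bundle. Then $K(D)\simeq\cO(m-2)$.

A \emph{Higgs bundle} is a pair $(E,\phi)$, where $E$ is a vector bundle on $\PP^1_k$ and $\phi:E\to E\otimes K(D)$ is a morphism. The residue of $\phi$ at $x_i$ is an endomorphism of the fibre $E_{x_i}$. A bundle $E\simeq\bigoplus\cO(a_j)$ is \emph{non-positive} if all $a_j\le0$.

\begin{definition}
A \emph{residue datum} of type $\bl$ is a list $f=(f_1,\dots,f_m)$ of monic squarefree polynomials over $k$, such that the degrees of the irreducible factors of $f_i$ are the parts of $\la^i$. It is \emph{generic} if the sum of all $mn$ roots is zero and if, for $0<r<n$, no choice of $r$ distinct roots of each $f_i$ in $\bar k$ has total sum zero.

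An \emph{$f$-Higgs bundle} is a Higgs bundle of rank $n$ whose residue at $x_i$ has characteristic polynomial $f_i$ for each $i$.
\end{definition}

\begin{lemma}\label{lem:exist}
Generic residue data of every type exist.
\end{lemma}

\begin{proof}
We choose one root $\xi_j$ of each irreducible factor, that is, a point $\xi$ of the $k$-vector space $V=\prod_j\FF_{q^{n_j}}$. The $mn$ functions $\xi\mapsto\xi_j^{q^a}$, with $0\le a<n_j$, are linear coordinates on $V\otimes\bar k$. Their sum is a non-zero $k$-linear form; call its kernel $V_0$. We need a point of $V_0$ at which certain differences of two coordinates, and certain proper partial sums of coordinates, are non-zero. None of these forms is proportional to the total sum, so each vanishes on a proper $k$-subspace of $V_0$. Their number is bounded in terms of $m$ and $n$, hence is less than $q$. So these subspaces do not cover $V_0$.
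\end{proof}

\begin{lemma}\label{lem:simple}
Let $f$ be generic, and let $(E,\phi)$ be an $f$-Higgs bundle with $E\simeq\bigoplus\cO(a_j)$ and $a_1\ge\dots\ge a_n$. Then $\Aut(E,\phi)=k^\times$, and $a_r-a_{r+1}\le m-2$ for all $r$.
\end{lemma}

\begin{proof}
Suppose that, over $\bar k$, the field $\phi$ preserves a subbundle of rank $r$ with $0<r<n$. The trace of the restriction is a $1$-form whose residue at $x_i$ is a sum of $r$ distinct roots of $f_i$. The residue theorem then contradicts genericity, so there is no such subbundle.

An endomorphism $u$ of $(E,\phi)$ has a constant characteristic polynomial. If $c$ is one of its roots, then $\ker(u-c)$ is a non-zero invariant subbundle, and so $u=c$. Finally, if $a_r-a_{r+1}>m-2$, there is no non-zero map $\cO(a_i)\to\cO(a_j+m-2)$ for $i\le r<j$. The first $r$ summands would then form an invariant subbundle.
\end{proof}

\subsection{The Macdonald kernel}

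Let $\tH_\La[X;q,t]$ be the modified Macdonald polynomial, and set
\[
w_\La=\prod(q^a-t^{l+1})(q^{a+1}-t^l),\qquad
\Omega(q,t)=\sum_\La\frac1{w_\La}\prod_{i=1}^m\tH_\La[X_i;q,t],\qquad
L_\bl=\langle\log\Omega,p_\bl\rangle .
\]
With $\mu$ the M\"obius function, we define
\begin{align}
P_\bl(q,t)&=(-1)^G(q-1)(1-t)\sum_{d\mid\bl}\mu(d)\,d^{\ell-1}L_{\bl/d}(q^d,t^d),\label{eq:P}\\
P^*_\bl(q,t)&=(-1)^G(q-1)(1-t)\,L_\bl(q,t).\label{eq:Pstar}
\end{align}
The sum in~\eqref{eq:P} is the pairing of $p_\bl$ with the plethystic logarithm of $\Omega$. M\"obius inversion gives
\begin{equation}\label{eq:inv}
P^*_\bl(q,t)=\sum_{d\mid\bl}(-1)^{m(n-n/d)}\,d^{\ell-1}\,\frac{P_{\bl/d}(q^d,t^d)}{[d]_q\,[d]_t}.
\end{equation}
In particular, $P^*_\bl=P_\bl$ for primitive types.

For a nilpotent endomorphism $\theta$ of a vector space over a finite field, let $F_\theta$ be the symmetric function whose coefficient of $m_\nu$ is the number of $\theta$-stable flags with successive quotients of dimensions $\nu_1,\nu_2,\dots$. The numbers $\langle F_\theta,p_\nu\rangle$ are the Green functions of the general linear group. We use the following three results.

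\medskip\noindent{\bf (A)} (Mellit~\cite{MelInt}.) For every type, $P_\bl\in\ZZ[q,t]$.

\medskip\noindent{\bf (B)} (Mellit~\cite{Mel}, for the curve $\PP^1$.) As power series in $t$,
\[
\sum_{(E,\theta)}\frac{t^{-\deg E}}{|\Aut(E,\theta)|}\prod_{i=1}^mF_{\theta(x_i)}[X_i]=\Omega(q,t).
\]
The sum is over isomorphism classes of non-positive bundles $E$, of any rank, with a nilpotent endomorphism $\theta$.

\medskip\noindent{\bf (C)} (Kazhdan~\cite{Kaz}; see also~\cite{Let1}.) Let $\psi$ be a non-trivial additive character of $k$. Let $g$ be a monic squarefree polynomial whose irreducible factors have degrees $\nu_1,\dots,\nu_r$ with sum $n$, and let $\xi_j\in\FF_{q^{\nu_j}}$ be a root of the $j$-th factor. Let $\theta$ be any endomorphism of $k^n$. For a monic irreducible polynomial $R$, the semisimple part of $\theta$ makes the $R$-primary component a vector space over $k[T]/(R)$. Let $\theta_R$ be the nilpotent part of $\theta$ acting on this vector space. Then
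\[
\sum_{A}\psi(\tr A\theta)=(-1)^{n-r}q^{\binom n2}\sum_{s\in\prod_j\FF_{q^{\nu_j}}}\psi\Big(\sum_j\Tr(s_j\xi_j)\Big)\prod_R\langle F_{\theta_R},p_{\nu(s,R)}\rangle .
\]
Here $A$ ranges over the matrices with characteristic polynomial $g$, and $\Tr$ is the trace from $\FF_{q^{\nu_j}}$ to $k$. The partition $\nu(s,R)$ has a part $\nu_j/\deg R$ for each $j$ such that $R(s_j)=0$.

\section{Main results.}

\subsection{From Higgs bundles to hypermaps.}

The first ingredient is an exact count, whose proof is given in Section~\ref{sec:count}. Set $\delta=m\binom n2-n^2+1$.

\begin{proposition}\label{prop:count}
For every generic residue datum $f$ of type $\bl$,
\[
\sum_{(E,\phi)}t^{-\deg E}=q^{\delta}\,\frac{P_\bl(q,t)}{1-t},
\]
where the sum is over isomorphism classes of $f$-Higgs bundles with $E$ non-positive.
\end{proposition}

This holds for infinitely many $q$, so the polynomial $P_\bl$ is determined by the counting problem. By~(A) and~\eqref{eq:inv}, the function $P^*_\bl$ is regular at $(1,1)$. Our main theorem identifies the beginning of its expansion there.

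\begin{theorem}\label{thm:main}
Let $\bl$ be any type with $G\ge0$. Then
\begin{equation}\label{eq:main}
P^*_\bl(1+u,1+v)=\frac{\aut(\bl)}{n}\,(-v)^G\,h_\bl(-u/v)+(\text{terms of total degree}>G).
\end{equation}
Consequently, for every real $\al>0$,
\[
h_\bl(\al)=\frac{n\,\al^G}{\aut(\bl)}\ \lim_{q\to1}\frac{P^*_\bl(q,q^{-1/\al})}{(q-1)^G}.
\]
For $\al=1$ this is the number of rooted orientable hypermaps of type $\bl$. For $\al=2$ it is the number of all rooted hypermaps of type $\bl$.
\end{theorem}

\begin{proof}
Fix $\al>0$, put $q=e^{\al\gamma}$ and $t=e^{-\gamma}$, and let $\gamma\to0$. Write $s=1/t$. In terms of Macdonald's integral form $J_\La$, the function $\tH_\La[X;q,t]$ is a power of $t$ times $J_\La[X/(1-s);s^\al,s]$. Moreover $J_\La[X;s^\al,s]/(1-s)^{|\La|}$ tends to $J^{(\al)}_\La[X]$ as $s\to1$~\cite[VI.10]{Mac}. Hence, for partitions $\La$ and $\nu$ of $n$,
\[
(-\gamma)^{\ell(\nu)-n}\Big(\prod_j\nu_j\Big)\,[p_\nu]\tH_\La\longrightarrow[p_\nu]J^{(\al)}_\La,
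\qquad \gamma^{-2n}w_\La\longrightarrow j_\La .
\]

Apply to $\Omega$ the ring homomorphism that multiplies each $p_r[X_i]$ by $r(-\gamma)^{1-r}$, and each $p_r[X_1]$ by a further factor $\gamma^{2r}$. By the two limits above, the image tends coefficientwise to $Z$. Each coefficient of a logarithm is a polynomial in finitely many coefficients of the series, so the image of $\log\Omega$ tends to $\log Z$. The homomorphism multiplies $p_\bl$ by $(-\gamma)^{2-G}\prod_jn_j$. Since $L_\bl=\aut(\bl)\prod_jn_j\cdot[p_\bl]\log\Omega$, Equation~\eqref{eq:Z} gives
\[
(-\gamma)^{2-G}L_\bl\longrightarrow\frac{\aut(\bl)}{\al n}h_\bl(\al).
\]
As $(q-1)(1-t)\sim\al\gamma^2$, we obtain
\begin{equation}\label{eq:ray}
\gamma^{-G}P^*_\bl(e^{\al\gamma},e^{-\gamma})\longrightarrow\frac{\aut(\bl)}{n}h_\bl(\al).
\end{equation}

If $P^*_\bl=0$, the theorem follows. Otherwise let $Q$ be the non-zero homogeneous component of lowest degree of $P^*_\bl(1+u,1+v)$, and let $r$ be its degree. Then $P^*_\bl(e^{\al\gamma},e^{-\gamma})=\gamma^rQ(\al,-1)+O(\gamma^{r+1})$. Choosing $\al$ with $Q(\al,-1)\ne0$, we see from~\eqref{eq:ray} that $r\ge G$. Now~\eqref{eq:ray} gives the value of the component of degree $G$ at $(\al,-1)$ for every $\al>0$, which is~\eqref{eq:main}.
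\end{proof}

\noindent{\bf Remark.} The series $\Omega$ is symmetric in $q$ and $t$, by conjugation of $\La$. So the leading form in~\eqref{eq:main} is a polynomial in $u+v$ and $uv$. This recovers the known expansion
\[
h_\bl=\sum_{0\le i\le G/2}a_i(\bl)\,b^{G-2i}(1+b)^i,\qquad b=\al-1.
\]
For primitive types, (A) shows in addition that the numbers $\aut(\bl)\,a_i(\bl)/n$ are integers. We call $a_0(\bl)$ the \emph{top coefficient}.

\subsection{The top coefficient and the surfaces of small genus.}

Dropping the weight gives a statement about a single finite set.

\begin{corollary}\label{cor:top}
Let $\bl$ be primitive with $G\ge0$, and let $f$ be generic. For each $d\in\ZZ$, the number of isomorphism classes of $f$-Higgs bundles of degree $d$ is $M_\bl(q)=q^\delta P_\bl(q,1)$. This polynomial is divisible by $(q-1)^G$, and
\[
a_0(\bl)=\frac{n}{\aut(\bl)}\,\frac{M_\bl(q)}{(q-1)^G}\bigg|_{q=1}.
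\]
In terms of rooted hypermaps of type $\bl$, this quantity equals
\begin{itemize}
\item their number on the sphere if $G=0$;
\item their number on the projective plane if $G=1$;
\item their number on the Klein bottle minus their number on the torus if $G=2$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:simple}, all $f$-Higgs bundles of sufficiently negative degree are non-positive. The coefficients of $P_\bl(q,t)/(1-t)$ are eventually equal to $P_\bl(q,1)$, so Proposition~\ref{prop:count} gives the count for very negative $d$. Tensoring with $\cO(1)$ is a bijection that raises the degree by $n$, which gives the count for all $d$.

The divisibility and the formula for $a_0$ are the case $v=0$ of~\eqref{eq:main}. For $G\le1$ one has $a_0=h_\bl(2)$. For $G=2$ one has $h_\bl(1)=a_1$ and $h_\bl(2)=a_0+2a_1$, so $a_0=\big(h_\bl(2)-h_\bl(1)\big)-h_\bl(1)$.
\end{proof}

\subsection{Explicit formulas.}

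We now compute $P^*_\bl(q,1)$ in two families. For primitive types this is the number of Higgs bundles of any given degree, divided by $q^\delta$.

We begin with the \emph{unicellular} types, those with $\la^m=(n)$. Let $J'=J\setminus J_m$. Call a subset $B\subseteq J'$ \emph{balanced} if $\sum_{j\in B\cap J_i}n_j$ takes the same value $n_B$ for all $i<m$.

\begin{proposition}\label{prop:uni}
If $\la^m=(n)$, then
\[
P^*_\bl(q,1)=\frac{(q-1)^G}{\prod_{j\in J'}[n_j]_q}\ \sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\big([n_B]_q!\big)^{m-2},
\]
where $\pi$ ranges over the partitions of $J'$ into balanced subsets. Hence $(n-1)!\,a_0(\bl)$ is the number of transitive lists of permutations of $\{1,\dots,n\}$ with cycle types $\la^1,\dots,\la^{m-1}$.
\end{proposition}

For $m=3$, the last assertion is known from~\cite{Dol1}.

\begin{proof}
We use two classical evaluations~\cite[VI]{Mac}. The first is $\tH_{(r)}=(q;q)_r\,h_r[X/(1-q)]$, that is,
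\begin{equation}\label{eq:row}
\langle\tH_{(r)},p_\nu\rangle=(q;q)_r\Big/\prod_j(1-q^{\nu_j})\qquad(\nu\vdash r).
\end{equation}
The second is $\tH_\La[1-z]=\prod(1-zq^{a'}t^{l'})$, where $a',l'$ are the co-arm and co-leg of a cell.

Substitute $p_r[X_m]=1-t^{-r}$ in $\Omega$. By the second evaluation with $z=1/t$, only one-row partitions survive, and $\Omega$ becomes
\[
\sum_{r\ge0}\frac{t^{-r}}{(q;q)_r}\prod_{i<m}\tH_{(r)}[X_i].
\]
Take the logarithm, pair it with $\prod_{i<m}p_{\la^i}[X_i]$, and let $t\to1$. By~\eqref{eq:row}, the result is
\begin{equation}\label{eq:cum}
\frac{1}{\prod_{j\in J'}(1-q^{n_j})}\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}(q;q)_{n_B}^{m-2}.
\end{equation}
On the other hand, the same pairing equals $\sum_{\nu\vdash n}z_\nu^{-1}L_{(\la^1,\dots,\la^{m-1},\nu)}\prod_j(1-t^{-\nu_j})$. By~(A) and~\eqref{eq:inv}, each $L$ has at most a simple pole at $t=1$. So only $\nu=(n)$ contributes to the limit, which is $(-1)^GP^*_\bl(q,1)/(1-q)$. Comparing with~\eqref{eq:cum} and using $G=1+(m-2)n-|J'|$ gives the formula.

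On a given set of $n_B$ points, there are $(n_B!)^{m-1}/\prod_{j\in B}n_j$ lists of $m-1$ permutations whose cycles are labelled by $B$, the cycle $j\in J_i$ having length $n_j$ and lying in the $i$-th permutation. By the exponential formula, the value of $P^*_\bl(q,1)/(q-1)^G$ at $q=1$ is therefore $\aut(\bl)/n!$ times the number of transitive lists. Theorem~\ref{thm:main} concludes the proof.
\end{proof}

For example, the one-face maps with $e$ edges, $c\ge1$ leaves and $r$ further vertices, all of degree $3$, are the hypermaps of the primitive type $\bl=((2^e),(3^r1^c),(2e))$. Of their $4e$ flags, $2c$ lie at a leaf. By Theorem~\ref{thm:main}, the number of such maps rooted at a leaf, on all surfaces together, is
\[
\frac{2^G}{e!\,r!\,(c-1)!}\ \lim_{q\to1}\frac{P_\bl(q,q^{-1/2})}{(q-1)^G}.
\]
This is the sum of the orientable and non-orientable precubic numbers of~\cite{BC}.

In the second family, no partition is required to have a single part. A \emph{subsum} of a partition is the sum of some of its parts.

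\begin{proposition}\label{prop:generic}
Suppose that no integer strictly between $0$ and $n$ is a subsum of $m-1$ of the partitions $\la^1,\dots,\la^m$. Then
\[
P^*_\bl(q,1)=(q-1)^G\,\frac{[n]_q\,\big([n]_q!\big)^{m-2}}{\prod_{j\in J}[n_j]_q},
\qquad
a_0(\bl)=\frac{n^2\,(n!)^{m-2}}{\prod_iz_{\la^i}}.
\]
In particular, $h_\bl$ has degree exactly $G$ and a positive leading coefficient.
\end{proposition}

\begin{proof}
The type is not a union of two smaller types, so $L_\bl=\langle\Omega,p_\bl\rangle$. Consider the term of $\Omega$ indexed by a partition $\La$ with $r\ge2$ rows. The polynomial $w_\La$ vanishes to order exactly $r$ at $t=1$, since $\La$ has $r$ cells of arm zero.

We use the strong factorization theorem of Do\l\k{e}ga~\cite{Dol2}, with $q$ and $t$ exchanged. It states that $\tH_\La=\sum_\pi\prod_{B\in\pi}\kappa_B$, where $\pi$ ranges over the set partitions of the rows. Here $\kappa_B$ is a homogeneous symmetric function whose degree is the total length of the rows in $B$, and which vanishes to order at least $|B|-1$ at $t=1$.

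Expand each factor $\tH_\La[X_i]$ in this way, with a set partition $\pi_i$. If the resulting term pairs non-trivially with $p_\bl$, the total length of each block of $\pi_i$ is a subsum of $\la^i$. By hypothesis, each row is then a singleton in at most $m-2$ of the $\pi_i$, so it lies in at least two blocks of size at least $2$. Therefore
\[
\sum_i\sum_{B\in\pi_i}(|B|-1)\ \ge\ \frac12\sum_i\sum_{B\in\pi_i,\ |B|\ge2}|B|\ \ge\ r.
\]
Hence the contribution of $\La$ to $L_\bl$ is regular at $t=1$, and its contribution to $P^*_\bl(q,1)$ is zero. Only $\La=(n)$ remains. By~\eqref{eq:row} it contributes
\[
(-1)^G\,\frac{(q-1)\,(q;q)_n^m}{\prod_{j\in J}(1-q^{n_j})\ \prod_{a=1}^{n-1}(q^a-1)\ \prod_{a=1}^{n}(q^a-1)},
\]
which is the first formula. Since $P^*_\bl$ is regular at $(1,1)$, this forces $G\ge0$. The second formula then follows from Theorem~\ref{thm:main}.
\end{proof}

The type $((3),(2,1),(3))$ belongs to both families, and both formulas give $P_\bl(q,1)=q-1$. There are thus $q(q-1)$ Higgs bundles of each degree. Corollary~\ref{cor:top} returns the three rooted hypermaps of this type on the projective plane.

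\section{The number of Higgs bundles}\label{sec:count}

It remains to prove Proposition~\ref{prop:count}. We first replace Higgs fields by endomorphisms through a Fourier transform. We then split each endomorphism into its primary components, and use genericity to cancel all but a few terms.

Fix a generic datum $f$. For each $j\in J_i$, fix a root $\xi_j\in\FF_{q^{n_j}}$ of the corresponding factor of $f_i$. For an endomorphism $\theta$ of an $n$-dimensional space, let $\Phi_i(\theta)=\sum_A\psi(\tr A\theta)$, where $A$ ranges over the endomorphisms of that space with characteristic polynomial $f_i$.

\begin{lemma}\label{lem:fourier}
Let $E$ have rank $n$. The number of fields $\phi$ such that $(E,\phi)$ is an $f$-Higgs bundle is
\[
q^{-n^2}\sum_{\theta\in\End(E)}\ \prod_{i=1}^m\Phi_i(\theta(x_i)).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the sheaf of endomorphisms of $E$. Taking residues gives an exact sequence
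\[
0\to H^0(\mathcal E\otimes K)\to H^0(\mathcal E\otimes K(D))\to\bigoplus_i\End(E_{x_i})\to H^1(\mathcal E\otimes K).
\]
By Serre duality, the last space is dual to $\End(E)$ and the first is dual to $H^1(\mathcal E)$. A list $(A_i)$ is therefore the list of residues of some $\phi$ if and only if $\sum_i\tr(A_i\theta(x_i))=0$ for all $\theta\in\End(E)$. In that case it comes from $|H^1(\mathcal E)|$ fields. The indicator of this condition is $|\End(E)|^{-1}\sum_\theta\psi\big(\sum_i\tr A_i\theta(x_i)\big)$. By Riemann--Roch, $|H^1(\mathcal E)|/|\End(E)|=q^{-n^2}$. Summing over the $A_i$ proves the lemma.
\end{proof}

For a monic irreducible polynomial $R$ over $k$ and for $j\in J$, set
\[
\chi_j(R)=\sum_{s\in\FF_{q^{n_j}},\ R(s)=0}\psi(\Tr(s\xi_j)).
\]
This is zero unless $\deg R$ divides $n_j$. In this section, a subset $B\subseteq J$ is \emph{balanced} if $\sum_{j\in B\cap J_i}n_j$ takes the same value $n_B$ for all $i\le m$. The next lemma contains the cancellation.

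\begin{lemma}\label{lem:cancel}
Let $B$ be non-empty and balanced, and let $d$ divide $n_j$ for all $j\in B$. Then
\[
\sum_{\deg R=d}\ \prod_{j\in B}\chi_j(R)=\begin{cases}q\,\mu(d)\,d^{\ell-1}&\text{if }B=J,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Each $R$ has $d$ roots, which are the conjugates of any one of them. Since traces are invariant under the Frobenius map, the sum equals
\[
\frac1d\sum_{(a_j)\in\{0,\dots,d-1\}^B}\ \sum_{\zeta}\psi\Big(\sum_{j\in B}\Tr\big(\zeta\,\xi_j^{q^{a_j}}\big)\Big),
\]
where $\zeta$ ranges over the elements of degree exactly $d$ over $k$. By M\"obius inversion we may replace $\sum_\zeta$ by $\sum_{e\mid d}\mu(d/e)\sum_{\zeta\in\FF_{q^e}}$. For $\zeta\in\FF_{q^e}$, the argument of $\psi$ is $\Tr_{\FF_{q^e}/k}(\zeta\sigma)$, where
\[
\sigma=\sum_{j\in B}\Tr_{\FF_{q^{n_j}}/\FF_{q^e}}\big(\xi_j^{q^{a_j}}\big).
\]
The sum over $\zeta\in\FF_{q^e}$ is thus $q^e$ if $\sigma=0$, and zero otherwise.

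Now $\sigma$ is the total of $n_B/e$ distinct roots of each $f_i$. By genericity it vanishes exactly when $n_B/e=n$, that is, when $B=J$ and $e=1$. In that case each of the $d^\ell$ lists $(a_j)$ contributes $q\mu(d)/d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $N$ be the series on the left-hand side of the proposition. By Lemmas~\ref{lem:simple} and~\ref{lem:fourier} and the orbit-stabilizer formula,
\[
\frac{N}{q-1}=q^{-n^2}\sum_{(E,\theta)}\frac{t^{-\deg E}}{|\Aut(E,\theta)|}\prod_i\Phi_i(\theta(x_i)).
\]
Here $E$ is non-positive of rank $n$, and $\theta$ is an arbitrary endomorphism. Apply (C) to each factor $\Phi_i$. The signs multiply to $(-1)^{mn-\ell}=(-1)^G$. Grouping the elements $s_j$ by their minimal polynomials, we obtain
\begin{equation}\label{eq:NS}
\frac N{q-1}=(-1)^Gq^{\delta-1}S,
\end{equation}
where
\[
S=\sum_{(E,\theta)}\frac{t^{-\deg E}}{|\Aut(E,\theta)|}\ \sum_{(R_j)_{j\in J}}\ \prod_j\chi_j(R_j)\ \prod_R\prod_i\langle F_{\theta(x_i)_R},p_{\nu(i,R)}\rangle .
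\]
In this sum $R_j$ is monic irreducible of degree dividing $n_j$, and $\nu(i,R)$ has a part $n_j/\deg R$ for each $j\in J_i$ with $R_j=R$.

The characteristic polynomial of $\theta$ is constant, so $(E,\theta)$ is canonically the direct sum of its $R$-primary components. Its automorphism group is the product of theirs. If $\deg R=d$, the semisimple part of $\theta$ identifies the $R$-primary component with a bundle on $\PP^1$ over $\FF_{q^d}$, equipped with a nilpotent endomorphism. This is an equivalence of categories. It divides rank and degree by $d$, and it preserves non-positivity. The sum over the $R$-primary component can therefore be evaluated by (B) over $\FF_{q^d}$.

To record the result, introduce commuting variables $\epsilon_j$ for $j\in J$, with $\epsilon_j^2=0$, and write $\epsilon_B=\prod_{j\in B}\epsilon_j$. For $R$ of degree $d$, let $\Omega_R$ be the image of $\Omega(q^d,t^d)$ under the ring homomorphism
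\[
p_r[X_i]\longmapsto r\sum_{j\in J_i,\ n_j=rd}\chi_j(R)\,\epsilon_j .
\]
Suppose that $d$ divides all the parts indexed by $B$, and let $B/d$ be the list of $m$ partitions with parts $n_j/d$ for $j\in B$. In the image of any series $F$, the coefficient of $\epsilon_B$ is then $\langle F,p_{B/d}\rangle\prod_{j\in B}\chi_j(R)$. For all other sets $B$ it is zero. Hence
\[
S=[\epsilon_J]\prod_R\Omega_R=[\epsilon_J]\exp\Big(\sum_R\log\Omega_R\Big).
\]
Only the finitely many $R$ of degree at most $n$ have $\Omega_R\ne1$.

Every term of $\log\Omega$ has the same degree in all $m$ alphabets, so only balanced sets occur in $\log\Omega_R$. Thus
\[
\sum_R\log\Omega_R=\sum_{B\ne\emptyset\text{ balanced}}\epsilon_B\sum_{d}L_{B/d}(q^d,t^d)\sum_{\deg R=d}\ \prod_{j\in B}\chi_j(R),
\]
where $d$ ranges over the common divisors of the parts in $B$. By Lemma~\ref{lem:cancel}, only $B=J$ survives. As $\epsilon_J^2=0$, it follows that
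\[
S=q\sum_{d\mid\bl}\mu(d)\,d^{\ell-1}L_{\bl/d}(q^d,t^d).
\]
Substituting this in~\eqref{eq:NS} and comparing with~\eqref{eq:P} gives $N=q^\delta P_\bl(q,t)/(1-t)$.
\end{proof}

\end{document}
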